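\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

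\title{\Large\bf The characteristic map on all central idempotents\\ of the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molev and Rozhkovskaya introduced a characteristic map from the Brauer algebra
$\mathcal B_m(\pm N)$ to invariant polynomials on the orthogonal or symplectic Lie algebra.
They expressed its values on central idempotents labelled by diagrams with $m$ boxes
through alternating sums. We find its values on all central idempotents acting in the
tensor space, for every $N$ and all diagrams with $m-2f$ boxes. Each value is Schur
positive up to an overall sign. We give cancellation-free formulas for the coefficients
and determine exactly which idempotents go to zero. For $f=0$ each alternating sum
collapses to a single signed Littlewood--Richardson coefficient. We also lift this case to the
enveloping algebra and obtain a basis of invariant Casimir elements with explicit eigenvalues.
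\end{abstract}

\section{Introduction}

Schur--Weyl duality gives a short description of the characteristic map of Frobenius.
Let $V=\CC^N$. To an element $C$ of the group algebra of $\mathfrak S_m$, acting in
$V^{\ot m}$, one attaches the function $\frac1{m!}\tr C\,X^{\ot m}$ of a matrix $X$.
Suitably normalized, the projector onto the isotypic component of type $\la$ then
goes to the Schur polynomial $s_\la$ in the eigenvalues of $X$.

Molev and Rozhkovskaya \cite{MR} carried this construction over to the other classical groups.
Let $\Gr_N$ be $\Or_N$, with $N=2n$ or $N=2n+1$, or $\Sp_N$, with $N=2n$, where $n\geqslant1$.
Let $\g_N$ be its Lie algebra. The commutant of $\Gr_N$ in $V^{\ot m}$ is a quotient of the Brauer algebra
$\mathcal B_m(\pm N)$. Here and in the expressions $N\mp1$ below, the upper sign
refers to the orthogonal case. For $C$ in this commutant put
\[
\ch(C)=\frac1{m!}\tr C\,Y^{\ot m},\qquad Y\in\g_N .
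\]
If $\pm y_1,\dots,\pm y_n$ are the eigenvalues of $Y$, with an extra zero for odd $N$, then
$\ch(C)$ is a symmetric polynomial in $y^2=(y_1^2,\dots,y_n^2)$.

Call a diagram $\la$ \emph{admissible} if $\la_1'+\la_2'\leqslant N$ in the orthogonal case,
and if its length $\ell(\la)$ is at most $n$ in the symplectic case. Admissible diagrams
label the irreducible representations $L(\la)$ of $\Gr_N$, and $L(\la)$ occurs in $V^{\ot m}$
exactly when $|\la|=m-2f$ for an integer $f\geqslant0$ \cite{W}. The isotypic projectors
$\Pi_\la$ are the primitive central idempotents of the commutant. Set
\[
\phi_\la=\Pi_\la/D(\la),\qquad D(\la)=\dim L(\la).
\]
We always label by the group, so in the symplectic case our $\phi_\la$ is the
$\phi_{\la'}$ of \cite{MR}.

The main theorem of \cite{MR} treats the diagrams with $f=0$ and $\ell(\la)\leqslant n$.
It says that $\ch(\phi_\la)=0$ for odd $m$, and that for $m=2l$
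\begin{equation}\label{MRf}
\ch(\phi_\la)=\sum_{\nu\vdash l}\frac{s_\nu(y^2)}{C(\nu)}
\sum_{\mu\subseteq\la}(-1)^{|\mu|}\frac{s_\nu(a_\mu\,|\,a)}{H(\mu)H(\la/\mu)} .
\end{equation}
Throughout the paper $\nu$ has at most $n$ rows, and
\[
C(\nu)=\prod_{(i,j)\in\nu}(N+2j-2i)(N\mp1+2j-2i).
\]
The number $H(\theta)$ is $|\theta|!$ divided by the number of standard tableaux of shape $\theta$.
The factorial Schur polynomial $s_\nu(x\,|\,a)$ is taken for $a_i=(\varepsilon+i-1)^2$, where
$\varepsilon=0,\frac12,1$ for $\Or_{2n},\Or_{2n+1},\Sp_{2n}$, and it is evaluated at
$a_\mu=(a_{\mu_1+n},\dots,a_{\mu_n+1})$. Two questions were left open in \cite{MR}:
whether the inner sum has a shorter form for general $\la$, and what the images are for $f\geqslant1$.

We answer both, with no restriction on $N$, $m$ or the admissible diagram $\la$.
Our main result (Theorem~\ref{thm:main}) has the form
\[
\ch(\phi_\la)=\pm\sum_{\nu\vdash l}d_{\la\nu}\,\frac{s_\nu(y^2)}{C(\nu)},\qquad m=2l,
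\]
with an explicit sign and nonnegative integers $d_{\la\nu}$. These integers are sums of nonnegative terms,
built from numbers of nonintersecting lattice paths and from Littlewood--Richardson
or branching coefficients. For $f=0$ the formula becomes
\[
\ch(\phi_\la)=\sgn(\la)\sum_{\nu\vdash l}c^{\,\nu}_{\la^0\la^1}\,\frac{s_\nu(y^2)}{C(\nu)},
\]
where $(\la^0,\la^1)$ is the $2$-quotient of $\la$ and $\sgn(\la)\in\{0,1,-1\}$ is its $2$-sign
(Theorem~\ref{thm:top}). In particular, the inner sum in \eqref{MRf} does not depend on $N$.

Positivity leads to an exact vanishing criterion (Theorem~\ref{thm:van}). For even $N$,
the image is nonzero precisely when $\la$ has empty $2$-core. For odd $N$ and even $|\la|$, it is nonzero
precisely when $m$ reaches an explicit threshold. For large $N$ we also give a product
formula for the generating function of the coefficients. Finally, in Sec.~\ref{sec:cas} we find
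the eigenvalues of Casimir elements whose top-degree terms are the polynomials \eqref{MRf}.

The proof does not use paths in the Bratteli diagram. We write $\phi_\la$ as an integral over the compact
group. Harish-Chandra's formula then identifies each coefficient with a multiplicity in the
virtual character $s_\nu\big((z_1-z_1^{-1})^2,\dots,(z_n-z_n^{-1})^2\big)$, and we compute these multiplicities.

Several ingredients have predecessors. The numbers $\sgn(\la)\,c^{\,\nu}_{\la^0\la^1}$ are
Littlewood's plethysm coefficients \cite{Li}. Plethysm coefficients also occur in Nazarov's description
\cite[Theorem~3.4]{N} of the leading terms of a different family of Casimir elements, whose
resemblance to \eqref{MRf} was noted in \cite{MR}. Our reduction to $\GL_n$ for odd $N$ is
Lecouvey's method for power sum plethysms of characters of $\SO_{2n+1}$ \cite{L1}; see
\cite{L2,A} for the stable theory in the other types. For rows and columns, the eigenvalues in
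Sec.~\ref{sec:cas} were found by Iorgov, Molev and Ragoucy \cite{IMR}. Orthosymplectic
Casimir elements built from the symmetrizer are studied in \cite{MNR}.

We do not treat the non-central primitive idempotents with $f\geqslant1$. The basis in
Sec.~\ref{sec:cas} differs from the distinguished basis of Okounkov and Olshanski \cite{OO},
and we do not obtain a product formula for the elements of the latter.

\section{Idempotents as group averages}

We start with the facts about $\Gr_N$ that will be used; they can be found in \cite[Ch.~V--VII]{W}.
Let $\chi_\la$ be the character of $L(\la)$. It satisfies $\chi_\la(g^{-1})=\chi_\la(g)$.

The space $V^{\ot m}$ is the direct sum of the traceless tensors and the span of the tensors which contain
the invariant element of $V\ot V$ in some two positions. The traceless part of an irreducible
$\GL_N$-submodule of type $\ka\vdash m$ is $L(\ka)$ if $\ka$ is admissible, and zero otherwise. Hence
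\begin{equation}\label{toppart}
\text{for $|\ka|\leqslant|\la|$, the multiplicity of $\chi_\la$ in $s_\ka(g)$ is $\delta_{\ka\la}$,}
\end{equation}
where $s_\ka(g)$ is the Schur polynomial in the $N$ eigenvalues of $g\in\Gr_N$.

In the orthogonal case $L(\la)\ot\det=L(\la^*)$, where $\la^*$ is obtained by changing the length
of the first column of $\la$ to $N-\la_1'$. We write $\bar\la$ for the one of $\la,\la^*$ that has at most $n$ rows.

The group $\Or_{2k}$ needs extra care. Let $\si$ be a virtual character of it, and let $\ell(\ga)\leqslant k$.
Denote by $m^+$ the multiplicity of the highest weight $\ga$ in the restriction of $\si$ to $\SO_{2k}$.
An element of determinant $-1$ has eigenvalues $z_1^{\pm1},\dots,z_{k-1}^{\pm1},1,-1$, so on
the second component $\si$ can be viewed as a class function on $\Sp_{2k-2}$. For $\ell(\ga)<k$,
denote by $m^-$ the multiplicity of the highest weight $\ga$ in this class function.
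Under this identification, the Haar measure of the second compact component gives the Weyl measure of $\Sp_{2k-2}$.
The character $\chi_\ga$ becomes the symplectic character of highest weight $\ga$ if $\ell(\ga)<k$, and zero if $\ell(\ga)=k$.
Therefore the multiplicities in $\si$ are
\begin{equation}\label{twocomp}
\begin{aligned}
&[\si:\chi_\ga]=m^+ &&\text{if } \ell(\ga)=k,\\
&[\si:\chi_\ga]=\tfrac12(m^++m^-),\qquad [\si:\chi_\ga\det]=\tfrac12(m^+-m^-)\quad&&\text{if } \ell(\ga)<k.
\end{aligned}
\end{equation}

Let $K$ be a maximal compact subgroup of $\Gr_N$, with its Haar probability measure. For $X\in\g_N$
with eigenvalues $\pm x_i$, put $S_\nu(X)=s_\nu(x_1^2,\dots,x_n^2)$. This is an invariant polynomial on $\g_N$.
The following expansion is a standard consequence of Harish-Chandra's formula.

\begin{lem}\label{lem:HC}
For $X,Y\in\g_N$ we have
\[
\int_K\exp\big(\tfrac12\tr XkYk^{-1}\big)\,dk=\sum_\nu\frac{S_\nu(X)\,S_\nu(Y)}{C(\nu)} .
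\]
\end{lem}

\begin{proof}
By invariance and continuity we may take $X$ and $Y$ in the diagonal Cartan subalgebra.
Put $\delta=0$ for $\Or_{2n}$ and $\delta=1$ otherwise. By \cite{HC}, the integral is a constant multiple of
\[
\frac{\det\big[\psi(x_i^2y_j^2)\big]}{\prod_{i<j}(x_i^2-x_j^2)(y_i^2-y_j^2)},\qquad
\psi(t)=\sum_{r\geqslant0}\frac{t^r}{(2r+\delta)!}.
\]
For $\SO_{2n}$ the numerator has an additional term $\det[\sinh x_iy_j]$, which cancels between the two components of $K$.
Expand the determinant by the Cauchy--Binet formula and normalize at $X=0$. The coefficient of $S_\nu(X)S_\nu(Y)$ is
\[
\prod_{i=1}^n\frac{(2n-2i+\delta)!}{(2\nu_i+2n-2i+\delta)!}=\frac1{C(\nu)}.\qedhere
\]
\end{proof}

For $g\in\Gr_N$ the matrix $g-g^{-1}$ lies in $\g_N$, so we may define
\[
\si_\nu(g)=S_\nu(g-g^{-1}),\qquad b_{\la\nu}=\int_K\chi_\la(g)\,\si_\nu(g)\,dg .
\]
On the maximal torus,
\[
\si_\nu=s_\nu(w_1,\dots,w_n),\qquad w_i=(z_i-z_i^{-1})^2 .
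\]
On the second component of $\Or_{2n}$ we have $\si_\nu=s_\nu(w_1,\dots,w_{n-1},0)$.

\begin{prop}\label{prop:red}
Let $\la$ be admissible with $|\la|=m-2f$. If $m$ is odd, then $\ch(\phi_\la)=0$. If $m=2l$, then
\[
\ch(\phi_\la)=\sum_{\nu\vdash l}b_{\la\nu}\,\frac{s_\nu(y^2)}{C(\nu)} .
\]
\end{prop}

\begin{proof}
Orthogonality of characters gives $\phi_\la=\int_K\chi_\la(g)\,g^{\ot m}dg$. The adjoints of $g$ and $Y$ with
respect to the bilinear form are $g^{-1}$ and $-Y$, so $\tr gY=\frac12\tr(g-g^{-1})Y$. Thus
\[
\ch(\phi_\la)=\frac1{m!}\int_K\chi_\la(g)\big(\tfrac12\tr(g-g^{-1})Y\big)^m dg .
\]
Replace $g$ by $k^{-1}gk$, integrate over $k\in K$, and use the component of degree $m$ in $Y$ of Lemma~\ref{lem:HC}.
\end{proof}

\section{Multiplicity formulas for classical groups}

In this section we compute the numbers $b_{\la\nu}$. We repeatedly use the following form of Weyl's character formula.
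For a connected group, the multiplicity of the highest weight $\rho$ in a virtual character is
the coefficient of $z^{\rho+\delta}$ in its product with the Weyl denominator, where $\delta$ is now the
half-sum of the positive roots.

\subsection{Quotients and lattice paths}

Put $n_0=\lceil n/2\rceil$ and $n_1=\lfloor n/2\rfloor$. A diagram $\rho$ with at most $n$ rows has
\emph{empty $2$-core} if exactly $n_0$ of the numbers $\rho_i+n-i$ are even. Its \emph{$2$-quotient}
$(\rho^0,\rho^1)$ is then defined by writing the even and the odd numbers as
\[
2(\rho^0_i+n_0-i)\quad(1\leqslant i\leqslant n_0),\qquad 2(\rho^1_i+n_1-i)+1\quad(1\leqslant i\leqslant n_1).
\]
This is a bijection onto the pairs of diagrams with at most $n_0$ and $n_1$ rows.

Rearrange the sequence $(\rho_i+n-i)$, keeping the order within each parity class, so that it becomes congruent
to $(n-1,\dots,0)$ modulo $2$. The sign of this permutation is $\sgn(\rho)$. Equivalently, $\rho$ can be built by successively adding
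dominoes, and $\sgn(\rho)=(-1)^v$, where $v$ is the number of vertical ones. If the $2$-core is not empty we set $\sgn(\rho)=0$.
Changing $n$ by one preserves the sign and exchanges $\rho^0$ and $\rho^1$. So the sign and the unordered
quotient are defined for every diagram; see \cite[Sec.~I.1, Example~8]{M}. Littlewood's rule \cite{Li} states that
\begin{equation}\label{litt}
s_\nu(t_1^2,t_2^2,\dots)=\sum_{\ka\vdash2|\nu|}p_{\ka\nu}\,s_\ka(t_1,t_2,\dots),\qquad
p_{\ka\nu}=\sgn(\ka)\,c^{\,\nu}_{\ka^0\ka^1},
\end{equation}
where $c^{\,\nu}_{\al\be}$ is the Littlewood--Richardson coefficient.

\begin{lem}\label{lem:sub}
Suppose that functions $\psi,f_0,f_1,\dots$ of one variable satisfy $f_{k+2}=\psi f_k$. Then
\[
s_\nu\big(\psi(z_1),\dots,\psi(z_n)\big)\det\big[f_{n-j}(z_i)\big]
=\sum_{\ell(\ka)\leqslant n}p_{\ka\nu}\det\big[f_{\ka_j+n-j}(z_i)\big].
\]
\end{lem}

\begin{proof}
Multiply \eqref{litt}, taken in $n$ variables, by $\det[t_i^{n-j}]$. Then apply the linear map $t^k\mapsto f_k(z)$ in each
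variable. It turns multiplication by $t^2$ into multiplication by $\psi$.
\end{proof}

For nonnegative integers $t,h$ of equal parity set
\[
A(t,h)=\binom{t}{(t-h)/2},\qquad B(t,h)=\binom{t}{(t-h)/2}-\binom{t}{(t-h)/2-1}.
\]
Binomial coefficients with negative lower index are zero. For $e\in\{0,1\}$ and diagrams $\al,\ga$ with at most $k$ rows, put
$t_j=2(\al_j+k-j)+e$ and $h_i=2(\ga_i+k-i)+e$, and define
\[
A^k_e(\al/\ga)=\det\big[A(t_j,h_i)\big]_{i,j=1}^k,\qquad B^k_e(\al/\ga)=\det\big[B(t_j,h_i)\big]_{i,j=1}^k .
\]

\begin{lem}\label{lem:paths}
The integers $A^k_e(\al/\ga)$ and $B^k_e(\al/\ga)$ are positive if $\ga\subseteq\al$, and zero otherwise.
\end{lem}

\begin{proof}
Consider paths with steps $(1,\pm1)$ that do not go below the horizontal axis. By the reflection principle, $B(t,h)$ counts such paths
from $(-t,0)$ to $(0,h)$. The number $A(t,h)$ counts the same paths with weight $2$ for every step down to the axis. Indeed,
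$A(t+1,h)=A(t,h-1)+A(t,h+1)$ for $h\geqslant1$, and $A(t+1,0)=2A(t,1)$.

Nonintersecting paths from the points $(-t_j,0)$ to the points $(0,h_i)$ must join points with equal indices.
By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the determinants are the weighted numbers of such families.
A family can exist only if $t_j\geqslant h_j$ for all $j$, that is, if $\ga\subseteq\al$. In that case the graphs of the functions
$\min(x+t_j,\,h_j-x)$ on $-t_j\leqslant x\leqslant0$ form one.
\end{proof}

For a diagram $\rho$ with at most $n$ rows and empty $2$-core, define the nonnegative integer
\begin{equation}\label{Rdef}
R^n_e(\rho,\nu)=\sum_{\ell(\al)\leqslant n_0,\ \ell(\be)\leqslant n_1}
c^{\,\nu}_{\al\be}\;A^{n_0}_e(\al/\rho^0)\;B^{n_1}_e(\be/\rho^1).
\end{equation}
In $R^{n-1}_e$, the quotient and the numbers $n_0,n_1$ are formed with $n-1$ in place of $n$. Empty determinants equal $1$.

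\subsection{Multiplicities for $\Sp_{2n}$ and $\SO_{2n}$}

\begin{prop}\label{prop:CD}
Take $e=1$ for $\Sp_{2n}$ and $e=0$ for $\SO_{2n}$, and let $\ell(\rho)\leqslant n$. The multiplicity of the highest weight
$\rho$ in $s_\nu(w_1,\dots,w_n)$ is zero if the $2$-core of $\rho$ is not empty. Otherwise it equals
\[
\sgn(\rho)\,(-1)^{|\nu|-|\rho|/2}\,R^n_e(\rho,\nu).
\]
\end{prop}

\begin{proof}
Set
\[
f_k(z)=\begin{cases}(z-z^{-1})^{k+e}&\text{for even }k,\\
(z+z^{-1})(z-z^{-1})^{k+e-1}&\text{for odd }k.\end{cases}
\]
The leading term of $f_k$ is $z^{k+e}$, and $f_k(z^{-1})=(-1)^ef_k(z)$. By column operations,
$\det[f_{n-j}(z_i)]$ is therefore the Weyl denominator. Let $\Gamma(k,r)$ be the coefficient of $z^{r+e}$ in $f_k$.
By Lemma~\ref{lem:sub} with $\psi=(z-z^{-1})^2$, the multiplicity is
\[
\sum_{\ell(\ka)\leqslant n} p_{\ka\nu}\det\big[\Gamma(\ka_j+n-j,\ \rho_i+n-i)\big].
\]
Now $\Gamma(k,r)=0$ unless $k$ and $r$ have the same parity, and
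\[
\Gamma(2a,2c)=(-1)^{a-c}A(2a+e,2c+e),\qquad \Gamma(2a+1,2c+1)=(-1)^{a-c}B(2a+e,2c+e).
\]
Only the diagrams $\ka$ with empty $2$-core contribute. For them the determinant vanishes unless $\rho$ also has empty $2$-core.
In that case, sorting the rows and columns by parity makes the matrix block diagonal, and the determinant equals
\[
\sgn(\ka)\sgn(\rho)\,(-1)^{(|\ka|-|\rho|)/2}\,A^{n_0}_e(\ka^0/\rho^0)\,B^{n_1}_e(\ka^1/\rho^1).
\]
The factor $\sgn(\ka)$ cancels the one in \eqref{litt}, and the sum over $(\ka^0,\ka^1)$ is \eqref{Rdef}.
\end{proof}

\subsection{Multiplicities for $\Or_{2n}$}

For $\la_1'>n$, formula \eqref{twocomp} expresses $b_{\la\nu}$ as a difference. To control its sign we introduce an auxiliary
representation of $\SO_{2n+1}$, which will also serve for odd $N$. Put $W(q)=q+2+q^{-1}$, and abbreviate
$s_\al(W(q_1),\dots,W(q_k))$ to $s_\al(W(q))$.

\begin{lem}\label{lem:four}
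Let $\al$ and $\ga$ have at most $k$ rows. The multiplicity of the highest weight $\ga$ in $s_\al(W(q))$ is
\[
A^k_0(\al/\ga)\ \text{ for }\SO_{2k},\qquad B^k_0(\al/\ga)\ \text{ for }\SO_{2k+1},\qquad B^k_1(\al/\ga)\ \text{ for }\Sp_{2k}.
\]
For $\SO_{2k+1}$, its multiplicity in $s_\al(W(-q))$ is $(-1)^{|\ga|}A^k_1(\al/\ga)$.
\end{lem}

\begin{proof}
The Weyl denominator is $\det[d(q_i)W(q_i)^{k-j}]$, where $d(q)$ is $1$, $q^{1/2}-q^{-1/2}$ or $q-q^{-1}$, respectively.
Its product with $s_\al(W(q))$ is $\det[d(q_i)W(q_i)^{\al_j+k-j}]$. In the three cases, the coefficient of $q^c$, $q^{c+1/2}$ or $q^{c+1}$
in $d(q)W(q)^a$ is $A(2a,2c)$, $B(2a,2c)$ or $B(2a+1,2c+1)$. This proves the first claim.

For the second, note that $W(-q)=-\xi^2$ with $\xi=q^{1/2}-q^{-1/2}$. The product with the denominator is
$(-1)^{|\al|}\det[\xi_i^{2(\al_j+k-j)+1}]$, and the coefficient of $q^{c+1/2}$ in $\xi^{2a+1}$ is $(-1)^{a-c}A(2a+1,2c+1)$.
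\end{proof}

Let $L^\circ(\mu)$ be the irreducible $\SO_{2n+1}$-module of highest weight $\mu$. By Lemmas~\ref{lem:paths} and~\ref{lem:four},
$s_\nu(W(q_1),\dots,W(q_n))$ is the character of the module
\begin{equation}\label{Mnu}
M_\nu=\bigoplus_{\mu\subseteq\nu}L^\circ(\mu)^{\oplus B^n_0(\nu/\mu)},
\end{equation}
in which every $\mu\subseteq\nu$ actually occurs.

Now let $\la$ be admissible for $\Or_{2n}$, and put $\rho=\bar\la$. If $\la\ne\rho$, then $\la$ is obtained from $\rho$ by adding vertical dominoes
to the first column. So the two $2$-cores are empty simultaneously, and in that case
\begin{equation}\label{signs}
\sgn(\la)(-1)^{|\la|/2}=\sgn(\rho)(-1)^{|\rho|/2}.
\end{equation}
When the cores are empty, define an irreducible module over the subgroup
$J=\Sr(\Or_{2n_0}\times\Or_{2n_1+1})$ of $\SO_{2n+1}$ by
\[
Q_\la=\begin{cases}L(\rho^0)\boxtimes L(\rho^1)&\text{if }\la_1'\leqslant n,\\
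\big(L(\rho^0)\ot\det\big)\boxtimes L(\rho^1)&\text{if }\la_1'>n.\end{cases}
\]
The two factors are modules over $\Or_{2n_0}$ and $\Or_{2n_1+1}$. We write $[M:Q_\la]$ for the multiplicity of $Q_\la$ in the restriction of $M$.

\begin{prop}\label{prop:even}
Let $\Gr_N=\Or_{2n}$. If the $2$-core of $\la$ is not empty, then $b_{\la\nu}=0$. Otherwise
$b_{\la\nu}=\sgn(\la)(-1)^{|\nu|-|\la|/2}\,[M_\nu:Q_\la]$, and
\begin{equation}\label{halfsum}
[M_\nu:Q_\la]=\begin{cases}
\frac12\big(R^n_0(\bar\la,\nu)+R^{n-1}_1(\bar\la,\nu)\big)&\text{if }\la_1'<n,\\[2pt]
R^n_0(\bar\la,\nu)&\text{if }\la_1'=n,\\[2pt]
\frac12\big(R^n_0(\bar\la,\nu)-R^{n-1}_1(\bar\la,\nu)\big)&\text{if }\la_1'>n.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{twocomp} to $\si_\nu$, and compute $m^\pm$ by Proposition~\ref{prop:CD} for $\SO_{2n}$ and $\Sp_{2n-2}$.
If $\ell(\nu)=n$, then $m^-$ and $R^{n-1}_1$ both vanish. Together with \eqref{signs}, this proves the first claim and shows that
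$b_{\la\nu}$ is the stated sign times the right-hand side of \eqref{halfsum}.

To prove \eqref{halfsum}, identify $J$ with $\Or_{2n_0}\times\SO_{2n_1+1}$ by $(g,h)\mapsto(g,\det(g)\,h)$.
Let $q$ and $q'$ be the eigenvalue parameters of $g$ and $h$. For $\det g=1$, the character of $M_\nu$ is
\[
\sum_{\al,\be}c^{\,\nu}_{\al\be}\,s_\al(W(q))\,s_\be(W(q')).
\]
By Lemma~\ref{lem:four}, it contains the highest weight $(\rho^0,\rho^1)$ with multiplicity $R^n_0(\rho,\nu)$.

For $\det g=-1$, the element $(g,-h)$ has eigenvalues $q_i^{\pm1}$ for $i<n_0$, eigenvalues $(-q_j')^{\pm1}$ for $j\leqslant n_1$, and $1,-1,-1$.
As $W(-1)=0$, the character of $M_\nu$ is
\[
\sum_{\al,\be}c^{\,\nu}_{\al\be}\,s_\al\big(W(q_1),\dots,W(q_{n_0-1})\big)\,s_\be(W(-q')).
\]
Also $\chi_{\rho^1}(-h)=(-1)^{|\rho^1|}\chi_{\rho^1}(h)$, and this sign cancels the sign in Lemma~\ref{lem:four}.
So for $\ell(\rho^0)<n_0$, the second component contributes
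\[
\sum_{\al,\be}c^{\,\nu}_{\al\be}\,B^{n_0-1}_1(\al/\rho^0)\,A^{n_1}_1(\be/\rho^1)=R^{n-1}_1(\rho,\nu).
\]
The equality holds because passing from $n$ to $n-1$ exchanges the two parts of the quotient and replaces $(n_0,n_1)$ by $(n_1,n_0-1)$.
Finally, $\ell(\rho)=n$ is equivalent to $\ell(\rho^0)=n_0$. Hence \eqref{twocomp} with $k=n_0$ gives \eqref{halfsum}.
\end{proof}

\subsection{Multiplicities for $\Or_{2n+1}$}

Let $\la$ be admissible for $\Or_{2n+1}$, with $|\la|$ even. Put $\rho=\bar\la$ and $r_i=\rho_i+n-i$.
Define a bijection $\pi:\mathbb Z_{\geqslant0}\to\mathbb Z$ by $\pi(r)=r/2$ for even $r$ and $\pi(r)=-(r+1)/2$ for odd $r$.
Write the numbers $\pi(r_i)$, in decreasing order, as
\[
\ga_1+n_0-1>\ga_2+n_0-2>\dots>\ga_n+n_0-n .
\]
This defines a weakly decreasing integer sequence $\ga=\ga(\la)$, and $\ga(\varnothing)=0$.
Let $Q_\la$ be the irreducible module of highest weight $\ga$ over the Levi subgroup $J=\GL_n$ of $\SO_{2n+1}$. Set
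\begin{equation}\label{etaodd}
\eta(\la)=(-1)^{\sum_i(\ga_i+(n-i+1)\rho_i)} .
\end{equation}
The next proof follows the method of \cite{L1}.

\begin{prop}\label{prop:odd}
For $\Gr_N=\Or_{2n+1}$ and even $|\la|$ we have $b_{\la\nu}=(-1)^{|\nu|}\eta(\la)\,[M_\nu:Q_\la]$.
\end{prop}

\begin{proof}
Both $\chi_\la$ and $\si_\nu$ are unchanged under $g\mapsto-g$, so we may integrate over $\SO_{2n+1}$.
Thus $b_{\la\nu}$ is the coefficient of $\prod z_i^{r_i+1/2}$ in
\[
s_\nu(w)\det\big[z_i^{n-j+1/2}-z_i^{-(n-j+1/2)}\big].
\]
This expression changes sign under each substitution $z_i\mapsto z_i^{-1}$. So $b_{\la\nu}$ is $(-1)^{\sum r_i}$ times
the coefficient of $\prod z_i^{2\pi(r_i)+1/2}$.

The polynomial $s_\nu(w)$ is even in each variable. Hence only the term $(-1)^kz^{2\pi(k)+1/2}$ of the entry $z^{k+1/2}-z^{-k-1/2}$ can contribute.
It follows that $b_{\la\nu}$ is $(-1)^{|\rho|}$ times the coefficient of $\prod z_i^{2\pi(r_i)}$ in $s_\nu(w)\det[z_i^{2\pi(n-j)}]$.
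Substitute $z_i^2=-q_i$, so that $w_i=-W(q_i)$. Then $b_{\la\nu}$ is $(-1)^{|\nu|+|\rho|+\sum\ga_i}$ times the coefficient of
$\prod q_i^{\pi(r_i)}$ in
\[
s_\nu(W(q))\det\big[q_i^{\pi(n-j)}\big].
\]

It remains to sort the exponents. For $i<j$ we have $\pi(r_i)<\pi(r_j)$ exactly when $r_i$ is odd. So sorting the $\pi(r_i)$ has sign
$(-1)^{\sum r_i(n-i)}$, and sorting the columns has the same sign with $\rho=\varnothing$. The product of these two signs is $(-1)^{\sum\rho_i(n-i)}$.
After sorting, we have the coefficient of $\prod q_i^{\ga_i+n_0-i}$ in $s_\nu(W(q))\det[q_i^{n_0-j}]$. By Weyl's formula for $\GL_n$, this is $[M_\nu:Q_\la]$.
\end{proof}

\begin{remark}
There is also a determinantal formula for odd $N$. Apply Lemma~\ref{lem:sub} to $f_k=(z^{1/2}-(-1)^kz^{-1/2})(z-z^{-1})^k$,
as in the proof of Proposition~\ref{prop:CD}. With $k_j=\ka_j+n-j$, this gives
\[
b_{\la\nu}=\sum_{\ell(\ka)\leqslant n}p_{\ka\nu}
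\det\left[(-1)^{\lfloor k_j/2\rfloor+\lfloor r_i/2\rfloor}\binom{k_j}{\lfloor(k_j-r_i)/2\rfloor}\right].
\]
\end{remark}

\section{Images of central idempotents}

\subsection{Main theorem}

For even $N$ and $\la$ with empty $2$-core, put $\eta(\la)=\sgn(\la)(-1)^{|\la|/2}$. For odd $N$, the sign $\eta(\la)$ is given by \eqref{etaodd}.
Substituting Propositions~\ref{prop:CD}, \ref{prop:even} and~\ref{prop:odd} into Proposition~\ref{prop:red}, and using \eqref{Mnu}, we obtain the main result.

\begin{thm}\label{thm:main}
Let $\la$ be any admissible diagram with $m-2f$ boxes, $f\geqslant0$. Then $\ch(\phi_\la)=0$ if $m$ is odd, or if $N$ is even and
the $2$-core of $\la$ is not empty. In all other cases, with $m=2l$,
\[
\ch(\phi_\la)=(-1)^l\,\eta(\la)\sum_{\nu\vdash l}d_{\la\nu}\,\frac{s_\nu(y_1^2,\dots,y_n^2)}{C(\nu)},
\]
where the $d_{\la\nu}$ are nonnegative integers. In the symplectic case,
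\begin{equation}\label{dsp}
d_{\la\nu}=\sum_{\ell(\al)\leqslant n_0,\ \ell(\be)\leqslant n_1}c^{\,\nu}_{\al\be}\;A^{n_0}_1(\al/\la^0)\;B^{n_1}_1(\be/\la^1).
\end{equation}
In the orthogonal case,
\begin{equation}\label{dor}
d_{\la\nu}=\sum_{\mu\subseteq\nu}B^n_0(\nu/\mu)\,[L^\circ(\mu):Q_\la],
\end{equation}
where the restriction is from $\SO_{2n+1}$ to $\Sr(\Or_{2n_0}\times\Or_{2n_1+1})$ for $N=2n$, and to $\GL_n$ for $N=2n+1$.
For $\Or_{2n}$ the number $d_{\la\nu}$ is also given by the right-hand side of \eqref{halfsum}. \qed
\end{thm}

For even $N$, the overall sign is simply $(-1)^f\sgn(\la)$.

\subsection{Traceless tensors}

For $f=0$, the three series of groups have the same answer.

\begin{thm}\label{thm:top}
For every admissible diagram $\la\vdash2l$,
\[
\ch(\phi_\la)=\sgn(\la)\sum_{\nu\vdash l}c^{\,\nu}_{\la^0\la^1}\,\frac{s_\nu(y^2)}{C(\nu)} .
\]
In particular, for $\ell(\la)\leqslant n$ the inner sum in \eqref{MRf} equals $\sgn(\la)\,c^{\,\nu}_{\la^0\la^1}$.
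\end{thm}

\begin{proof}
The $k$-th power sum of the arguments of $s_\nu$ in $\si_\nu(g)$ is $\frac12\tr(g-g^{-1})^{2k}$. Since $\tr g^{-j}=\tr g^j$,
it equals $\tr g^{2k}$ plus a linear combination of the $\tr g^{2j}$ with $0\leqslant j<k$. Expand $s_\nu$ in power sums.
We find that $\si_\nu(g)$ is $s_\nu(g^2)$ plus a symmetric polynomial of degree less than $2l$ in the eigenvalues of $g$.
By \eqref{litt} and \eqref{toppart}, $b_{\la\nu}=p_{\la\nu}$. Now apply Proposition~\ref{prop:red}.
\end{proof}

For instance, $(2^2)$ has sign $1$ and quotient $((1),(1))$. So $s_{(2)}$ and $s_{(1^2)}$ both have coefficient $1/C(\nu)$,
in agreement with the example in \cite{MR}. Whenever one part of the quotient is empty, the image is a multiple of a single Schur polynomial.

\begin{cor}\label{cor:basis}
The polynomials $\ch(\phi_{2\nu})$, taken with $m=2|\nu|$ and $2\nu=(2\nu_1,\dots,2\nu_n)$, form a basis of $\CC[y_1^2,\dots,y_n^2]^{\mathfrak S_n}$.
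\end{cor}

\begin{proof}
The lexicographically largest monomial of $s_\nu(t_1^2,\dots,t_n^2)$ is $t^{2\nu}$. Hence the matrix $(p_{2\mu,\nu})$, with $\mu,\nu\vdash l$, is unitriangular.
\end{proof}

\subsection{Vanishing of the images}

\begin{thm}\label{thm:van}
Let $\la$ be admissible with $|\la|=m-2f$.
\begin{enumerate}
\item[\rm(i)] For even $N$, we have $\ch(\phi_\la)\ne0$ if and only if $\la$ has empty $2$-core.
\item[\rm(ii)] For odd $N$, we have $\ch(\phi_\la)\ne0$ if and only if $m$ is even and $m\geqslant2\sum_i|\ga_i(\la)|$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{dor} and Lemma~\ref{lem:paths}, in the orthogonal case $d_{\la\nu}>0$ exactly when $Q_\la$ occurs in $L^\circ(\mu)$ for some $\mu\subseteq\nu$.
So the positivity of $d_{\la\nu}$ persists when $\nu$ is enlarged.

(i) The condition is necessary by Theorem~\ref{thm:main}. Suppose it holds. For $\Sp_{2n}$, let $\al$ be $\la^0$ with $f$ boxes added to the first row, and
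take $\be=\la^1$ and $\nu=\al+\be$. This gives a positive term in \eqref{dsp}. For $\Or_{2n}$ we have $\ell(\la)\leqslant2n$, so both parts of the quotient have at most $n$ rows.
By Theorem~\ref{thm:top}, $d_{\la\nu}>0$ for $\nu=\la^0+\la^1$. Now add $f$ boxes to the first row of $\nu$.

(ii) If $d_{\la\nu}>0$, then the monomial $q^\ga$ occurs in $s_\nu(W(q))$, which forces $\sum|\ga_i|\leqslant|\nu|$.
Conversely, let $\mu$ be the partition with parts $|\ga_i|$. Then $\ga$ is conjugate to $\mu$ under the Weyl group, so it is a weight of $L^\circ(\mu)$
of maximal Euclidean length. Adding a positive root of $\GL_n$ to $\ga$ increases its length. A vector of weight $\ga$ is therefore a highest vector for $\GL_n$.
Thus $Q_\la$ occurs in $L^\circ(\mu)$, and $d_{\la\nu}>0$ for every $\nu\supseteq\mu$.
\end{proof}

\begin{example}
Take $\Or_5$ and the $2$-core $\la=(3,2,1)$. Then $\bar\la=(3,2)$, $\ga=(2,2)$ and $\eta(\la)=1$. The image vanishes for $m=6$ and is nonzero for every even $m\geqslant8$.
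For $m=8$ only $\nu=(2,2)$ contributes, and $\ch(\phi_\la)=y_1^4y_2^4/100800$. So the criterion in (i) does not extend to odd $N$.
\end{example}

\subsection{Stable range}

For large $N$ the coefficients have a generating function of product form. Let $u_1,\dots,u_n$ be variables, and let
$v_i=u_i-2u_i^2+\cdots$ be the power series defined by $u_i=v_i/(1-v_i)^2$.

\begin{prop}\label{prop:stable}
Assume that $2l\leqslant N$ in the orthogonal case and $2l\leqslant n$ in the symplectic case, and let $|\la|=2l-2f$.
Then $\sum_{\nu\vdash l}b_{\la\nu}s_\nu(u)$ is the component of degree $l$ in $u$ of the series
\[
\sgn(\la)\,s_{\la^0}(v)\,s_{\la^1}(v)\prod_i\frac{(1-v_i)^{N-1\mp1}}{1+v_i}\prod_{i<j}\frac1{(1-v_iv_j)^2}.
\]
\end{prop}

\begin{proof}
We have $1-u_i(z-z^{-1})^2=(1-v_iz^2)(1-v_iz^{-2})/(1-v_i)^2$. By the Cauchy identity,
\[
\sum_\nu\si_\nu(g)\,s_\nu(u)=\prod_i\frac{(1-v_i)^N}{\det(1-v_ig^2)} .
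\]
Let $t$ be the family of the $2n$ variables $\pm\sqrt{v_i}$. In degrees at most $2l$ in $t$ all diagrams are admissible, and Littlewood's identity \cite{KT} reads
\[
\prod_a\frac1{\det(1-t_ag)}=\prod\frac1{1-t_at_b}\ \sum_\mu\chi_\mu(g)\,s_\mu(t).
\]
The product on the right is over $a\leqslant b$ for $\Or_N$ and over $a<b$ for $\Sp_N$. For our variables,
\[
\prod_{a<b}(1-t_at_b)=\prod_i(1+v_i)\prod_{i<j}(1-v_iv_j)^2,\qquad\prod_a(1-t_a^2)=\prod_i(1-v_i)^2 .
\]
Finally, \eqref{litt} and the Cauchy identity give $s_\la(t)=\sgn(\la)s_{\la^0}(v)s_{\la^1}(v)$. It remains to take the coefficient of $\chi_\la$.
\end{proof}

\begin{example}
The operator $\sum u_i^2\,\partial/\partial u_i$ sends $s_\mu$ to $\sum(j-i)s_\nu$, summed over the diagrams $\nu$ obtained from $\mu$ by adding a box $(i,j)$.
So for $f=1$, in the range of Proposition~\ref{prop:stable},
\[
b_{\la\nu}=-\sgn(\la)\sum_\mu(N\mp1+2j-2i)\,c^{\,\mu}_{\la^0\la^1},
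\]
summed over the diagrams $\mu$ obtained from $\nu$ by removing a box $(i,j)$. For the projector onto the invariants of $\Or_N$ in $V^{\ot4}$, with $N\geqslant4$, the proposition gives
\[
\ch(\phi_\varnothing)=\frac{s_{(2)}(y^2)}{2(N-1)(N+2)}+\frac{s_{(1^2)}(y^2)}{2N(N-1)} .
\]
\end{example}

\section{Casimir elements}\label{sec:cas}

We now lift Theorem~\ref{thm:top}, for $\ell(\la)\leqslant n$, to the enveloping algebra. Choose a basis $e_1,\dots,e_N$ of $V$ in which $e_i$ pairs only with $e_{i'}$,
where $i'=N-i+1$. Let $F_{ij}=E_{ij}-\theta_{ij}E_{j'i'}$ be the standard generators of $\g_N$. Here $\theta_{ij}=1$, except that
$\theta_{ij}=-1$ in the symplectic case when exactly one of $i,j$ exceeds $n$. The $F_{ij}$ with $i,j\leqslant n$ span a copy of $\gl_n$.
The element $F=\sum e_{ij}\ot F_{ji}$ of $\End V\ot\U(\g_N)$ is $\Gr_N$-invariant. We write $F_a$ for its copy in the $a$-th factor of $V^{\ot m}$.

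Let $T$ be a standard tableau of shape $\la\vdash m$, where $\ell(\la)\leqslant n$, and let $c_a=j-i$ if $a$ occupies the box $(i,j)$.
Let $\mathcal E_T$ be Young's primitive idempotent of $\CC[\mathfrak S_m]$, acting by permutations, and let $\Pi$ be the projector onto the traceless tensors.
Then $E_T=\Pi\,\mathcal E_T$ projects onto one copy of $L(\la)$. For $u\in\CC$ define
\[
\mathcal C_\la(u)=\frac{1}{H(\la)D(\la)}\tr E_T\,(F_1+u-c_1)\cdots(F_m+u-c_m)\in\U(\g_N)^{\Gr_N}.
\]
Identify $\g_N$ with its dual by the form $\frac12\tr XY$. The image of $\mathcal C_\la(u)$ in $\Sr^m(\g_N)$ is then $\ch(\phi_\la)$, because the $m!/H(\la)$
idempotents $E_T$ add up to $\Pi_\la$ and have equal images under $\ch$.

We need three known results. In $\U(\gl_n)$, the element $\mathbb S_\la(u)=\tr\mathcal E_T\prod_a(F_a+u-c_a)$, formed with indices $i,j\leqslant n$ only,
acts in the irreducible module of highest weight $\ga$ by the scalar
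\[
s^*_\la(\ga+u)=s_\la(\ga_1+u+n-1,\dots,\ga_n+u\,|\,0,1,2,\dots);
\]
see \cite{O} and \cite[Corollary~1.9]{N}. The binomial formulas \cite[Theorems~1.1 and~1.2]{OO} state that
\begin{align}
\frac{s_\ga(1+x_1,\dots,1+x_n)}{s_\ga(1,\dots,1)}&=\sum_\la\frac{s^*_\la(\ga)\,s_\la(x)}{c(n,\la)},
\qquad c(n,\la)=\prod_{(i,j)\in\la}(n+j-i),\label{binA}\\
\frac{\chi_\mu(z_1,\dots,z_n)}{D(\mu)}&=\sum_\nu\frac{s_\nu(a_\mu\,|\,a)}{C(\nu)}\,
s_\nu(z_1+z_1^{-1}-2,\dots,z_n+z_n^{-1}-2).\label{binB}
\end{align}
The proof below passes to the subalgebra $\gl_n$, in the spirit of the averaging operators of \cite[Sec.~3]{OO}.

\begin{thm}\label{thm:cas}
Let $\la$ and $\mu$ have at most $n$ rows. The element $\mathcal C_\la(u)$ acts in $L(\mu)$ by the scalar
\[
\sum_\nu\frac{s_\nu(a_\mu\,|\,a)}{C(\nu)}\sum_{\ka\subseteq\la,\ |\ka|=2|\nu|}\sgn(\ka)\,c^{\,\nu}_{\ka^0\ka^1}\,
\det\left[\binom{u+n_0-1-\lfloor k_j/2\rfloor}{r_i-k_j}\right]_{i,j=1}^n,
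\]
where $r_i=\la_i+n-i$ and $k_j=\ka_j+n-j$. For each $u$, the elements $\mathcal C_{2\nu}(u)$ form a basis of $\U(\g_N)^{\Gr_N}$.
\end{thm}

\begin{proof}
Let $Z\in\End V^{\ot m}$ be the partial trace over $L(\mu)$ of $\prod_a(F_a+u-c_a)$. It commutes with $\Gr_N$, so $E_TZE_T=\zeta E_T$ for a scalar $\zeta$.
The required eigenvalue is $\zeta/(H(\la)D(\mu))$.

Let $P$ project $V$ onto the span of $e_1,\dots,e_n$ along the other basis vectors. This span is isotropic, and $P\ot P$ kills the invariant element of $V\ot V$.
Hence $\Pi P^{\ot m}=P^{\ot m}=P^{\ot m}\Pi$. The idempotent $\Theta=\mathcal E_TP^{\ot m}$ therefore satisfies $E_T\Theta=\Theta=\Theta E_T$.
Its rank is the dimension $c(n,\la)/H(\la)$ of the $\GL_n$-module of type $\la$. Consequently,
\[
\zeta\,\frac{c(n,\la)}{H(\la)}=\tr\Theta Z=\tr_{L(\mu)}\mathbb S_\la(u).
\]
Decompose $L(\mu)$ under $\GL_n$ and apply \eqref{binA} to each summand, twisted by $\det^u$. We find that $\zeta/H(\la)$ is the coefficient of $s_\la(x)$ in
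\[
\prod_i(1+x_i)^u\,\chi_\mu(1+x_1,\dots,1+x_n).
\]
This holds for integer $u$, and hence for all $u$, because both sides are polynomials in $u$.

By \eqref{binB}, it remains to find the coefficient of $s_\la(x)$ in
\[
\prod_i(1+x_i)^u\,s_\nu\big(\psi(x_1),\dots,\psi(x_n)\big),\qquad\psi(x)=\frac{x^2}{1+x}.
\]
Take $f_k=x^k(1+x)^{u+n_0-1-\lfloor k/2\rfloor}$, so that $f_{k+2}=\psi f_k$. For $k<n$, the function $(1+x)^{-u}f_k$ is a polynomial of degree
less than $n$ with lowest term $x^k$. Therefore $\det[f_{n-j}(x_i)]=\prod_i(1+x_i)^u\det[x_i^{n-j}]$. Apply Lemma~\ref{lem:sub} and take the coefficient of $\prod x_i^{r_i}$.
This gives the stated determinants, which vanish unless $\ka\subseteq\la$.

The last claim follows from Corollary~\ref{cor:basis} by passing to the associated graded algebra.
\end{proof}

For even $m$, the terms with $\ka=\la$ have determinant $1$ and reproduce the coefficients in Theorem~\ref{thm:top}. For the row $\la=(m)$ the eigenvalue is
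\[
\sum_{0\leqslant j\leqslant m/2}\binom{u-j}{m-2j}\frac{s_{(j)}(a_\mu\,|\,a)}{C((j))},
\]
which in the orthogonal case is the formula of \cite[Sec.~3]{IMR}.

\begin{thebibliography}{99}

\bibitem{A} S. Albion, \emph{Character factorisations, $z$-asymmetric partitions and plethysm}, arXiv:2501.18520.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{IMR} N. Iorgov, A. I. Molev and E. Ragoucy, \emph{Casimir elements from the Brauer--Schur--Weyl duality}, arXiv:1206.4186.

\bibitem{KT} K. Koike and I. Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987), 466--511.

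\bibitem{L1} C. Lecouvey, \emph{Parabolic Kazhdan--Lusztig polynomials, plethysm and generalized Hall--Littlewood functions for classical types}, European J. Combin. \textbf{30} (2009), 157--191.

\bibitem{L2} C. Lecouvey, \emph{Stabilized plethysms for the classical Lie groups}, arXiv:math/0703514.

\bibitem{Li} D. E. Littlewood, \emph{Modular representations of symmetric groups}, Proc. Roy. Soc. London Ser. A \textbf{209} (1951), 333--353.

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MNR} A. Molev, M. Nurcombe and E. Ragoucy, \emph{Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements}, arXiv:2607.06926.

\bibitem{MR} A. I. Molev and N. Rozhkovskaya, \emph{Characteristic maps for the Brauer algebra}, arXiv:1112.0620.

\bibitem{N} M. Nazarov, \emph{Capelli elements in the classical universal enveloping algebras}, arXiv:math/9811129.

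\bibitem{O} A. Okounkov, \emph{Quantum immanants and higher Capelli identities}, Transform. Groups \textbf{1} (1996), 99--126.

\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Schur functions II. Binomial formula for characters of classical groups and applications}, arXiv:q-alg/9612025.

\bibitem{W} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, 2nd ed., Princeton University Press, 1946.

\end{thebibliography}

\end{document}
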